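\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CP{\mathbb{CP}}
\newcommand\TT{\mathbb{T}}
\newcommand\J{\mathcal{J}}
\newcommand\cH{\mathcal{H}}
\newcommand\ft{\mathfrak{t}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Log-concavity on generalized K\"ahler manifolds]
{Log-concavity of the Duistermaat-Heckman measure of twisted generalized K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

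\begin{abstract}
By theorems of Graham and Okounkov, the Duistermaat-Heckman measure of a
Hamiltonian torus action on a compact K\"ahler manifold is log-concave.
Karshon showed that this fails for symplectic manifolds. We prove that it
holds for every compact twisted generalized K\"ahler manifold whose first
structure is generalized Calabi-Yau, and in particular for generalized
K\"ahler manifolds of symplectic type. If the Calabi-Yau condition is
dropped, the measure takes values in Hermitian forms, and we prove that
the determinant of its density is log-concave.

We also obtain a Chern number inequality for generalized K\"ahler
manifolds of symplectic type. An example shows that the hard Lefschetz
property, even together with an invariant tamed complex structure, cannot
replace the generalized K\"ahler condition.
\end{abstract}

\maketitle

\section{Introduction}

When a torus acts in a Hamiltonian fashion on a compact symplectic
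manifold, the moment map pushes the Liouville measure forward to a measure
with piecewise polynomial density \cite{DH82}. Ginzburg and Knutson
conjectured that this density is log-concave; see \cite{Kar96}. Graham
\cite{Gra96} proved the conjecture for actions preserving a K\"ahler
structure, and Okounkov \cite{Ok96} proved it in the projective case, where
he also treated non-abelian groups. Karshon \cite{Kar96} then gave a
six dimensional counterexample, and Lin \cite{Lin08b} gave simply connected
counterexamples with the hard Lefschetz property. The conjecture does hold
for actions of complexity one \cite{CK12}. It has remained unclear how much
of K\"ahler geometry is needed for log-concavity.

Generalized K\"ahler geometry \cite{Gua14} is a natural place to test this.
It has a Hodge decomposition \cite{Gua04}, and it has Hamiltonian actions
and quotients \cite{LT06,BCG07}. When the first of its two generalized
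complex structures is generalized Calabi-Yau in the sense of Hitchin
\cite{H03}, it also has a Liouville measure. The Duistermaat-Heckman
polynomiality theorem for this measure was proved by Nitta \cite{Ni07b}
and, in the presence of a twisting three form and a moment one form, by Lin
\cite{Lin08a}. These results leave open whether the density is log-concave.
We have not seen the question printed as a conjecture.

In this paper we answer it in the affirmative. Let a torus act effectively
and in a Hamiltonian fashion on a compact connected twisted generalized
K\"ahler manifold $(M,\J_1,\J_2)$, and suppose that $\J_1$ is generalized
Calabi-Yau. Theorem \ref{main} says that the push-forward of the Liouville
measure has a log-concave density on the whole dual of the Lie algebra.
Nothing is assumed about the type of $\J_1$, the twisting three form, the
moment one form or the fixed point set. We deduce this from Theorem
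\ref{main-det}, which needs no Calabi-Yau condition. There the closed
sections of the canonical line bundle define a density with values in
Hermitian forms, and the assertion is that its determinant is log-concave.

Graham's proof combines the Hodge index theorem on the reduced spaces with
a wall-crossing formula. Both steps need to be replaced. If $\J_1$ comes
from a symplectic form $\omega$, then $M$ carries two complex structures,
but in general $\omega$ is not of type $(1,1)$ for either of them. A
$(2,0)$ component is precisely what can destroy log-concavity, as Example
\ref{tamed-example} shows. Our substitute for the index theorem is a
Hodge-Riemann inequality for classes which are of type $(1,1)$ for
\emph{both} complex structures. Its proof is modelled on Griffiths'
computation of the curvature of a Hodge bundle \cite{Gri70}.

To avoid the walls, we never reduce $M$ itself. We couple $M$ to a product
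of large projective spaces, which is the usual finite dimensional
approximation of the Borel construction. The resulting manifold is smooth
and generalized K\"ahler, and its volume is the convolution of the
Duistermaat-Heckman measure with Landau's polynomial kernel from the proof
of the Weierstrass approximation theorem. The Hodge-Riemann inequality
makes every such convolution log-concave, and we pass to the limit. The
coupling uses the reduction theorem of Lin and Tolman and their method for
removing the moment one form \cite{LT06}, and the descent of pure spinors
to a quotient as in \cite{Ni07a,Lin08a}.

We should point out what is not proved here. We treat only tori. We also
do not prove the stronger statement, true for K\"ahler manifolds, that a
suitable root of the density is concave. Finally, we do not know whether
every Duistermaat-Heckman function of a generalized K\"ahler manifold is
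also that of some K\"ahler manifold.

The plan of the paper is as follows. Section \ref{review} fixes
conventions and states the results that we quote. Section \ref{HR} proves
the Hodge-Riemann inequality and a Chern number inequality. Section
\ref{coupling} constructs the coupled manifolds and computes their volumes.
Section \ref{logconcave} proves the log-concavity theorems, and Section
\ref{examples} contains examples.

\section{Generalized K\"ahler geometry}\label{review}

\subsection{Spinors and the Mukai pairing}

We refer to \cite{Gua11} for the material in this subsection. Let $M$ be a
manifold of dimension $2n$, let $H$ be a closed real three form, and put
$d_H=d-H\wedge$. The bundle $\TT M=TM\oplus T^*M$ has the projection
$\pr:\TT M\to TM$ and the pairing
\[
\langle X+\zeta,Y+\eta\rangle=\tfrac12\bigl(\zeta(Y)+\eta(X)\bigr),
\]
which we extend complex bilinearly. It acts on forms by
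$(X+\zeta)\cdot\varphi=\iota_X\varphi+\zeta\wedge\varphi$, and
$uv+vu=2\langle u,v\rangle$ as operators.

Let $\sigma$ be the anti-automorphism of the exterior algebra which fixes
one forms. We use the Mukai pairing in the normalization
\[
\{\varphi,\psi\}=(-2i)^{-n}\bigl(\sigma(\varphi)\wedge\overline\psi\bigr)_{\rm top}.
\]
It is Hermitian. For $v\in\TT_\C M$ and a real two form $c$ it satisfies
\begin{equation}\label{adjoint}
\{v\cdot\varphi,\psi\}=\{\varphi,\overline v\cdot\psi\},\qquad
\{ic\wedge\varphi,\psi\}=\{\varphi,ic\wedge\psi\}.
\end{equation}
If $M$ is compact and oriented, we write
$Q(\varphi,\psi)=\int_M\{\varphi,\psi\}$. By Stokes' theorem
$Q(d_H\varphi,\psi)=-Q(\varphi,d_H\psi)$. So the value of $Q$ on two
$d_H$-closed forms depends only on their cohomology classes.

A {\bf generalized almost complex structure} is an orthogonal endomorphism
$\J$ of $\TT M$ with $\J^2=-1$. The forms annihilated by its
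$i$-eigenbundle $L$ make up a line bundle $K$, the {\bf canonical line
bundle}, and $L$ is in turn the annihilator of $K$. We call $\J$ an
{\bf $H$-twisted generalized complex structure} if every local generator
$\psi$ of $K$ satisfies $d_H\psi=v\cdot\psi$ for some local section $v$ of
$\TT_\C M$. For $0\ne\psi\in K$ the top form $\{\psi,\psi\}$ is real and
non-zero. We always orient $M$ so that it is positive. Put
\[
\cH(M)=\{\rho\in C^\infty(K)\mid d_H\rho=0\}.
\]
The structure is {\bf generalized Calabi-Yau} if $\cH(M)$ contains a
nowhere vanishing section $\rho$. The volume form $\{\rho,\rho\}$ then
defines the {\bf Liouville measure}. For example, a symplectic form
$\omega$ gives a structure $\J_\omega$ with $H=0$ and $\rho=e^{i\omega}$,
and $\{\rho,\rho\}=\omega^n/n!$.

\subsection{The Hodge decomposition}

An {\bf $H$-twisted generalized K\"ahler structure} is a commuting pair
$(\J_1,\J_2)$ of $H$-twisted generalized complex structures such that the
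form $\langle-\J_1\J_2\,\cdot,\cdot\rangle$ is positive definite. The
symbols $K$ and $\cH(M)$, and the orientation, will always refer to $\J_1$.
If $\J_1=\J_\omega$, the pair is said to be of {\bf symplectic type}.

The $\pm1$-eigenbundles $C_\pm$ of $-\J_1\J_2$ are orthogonal, and the
pairing is positive definite on $C_+$ and negative definite on $C_-$. Let
$L_1,L_2$ be the $i$-eigenbundles of $\J_1,\J_2$, and put
$\ell_\pm=L_1\cap(C_\pm\otimes\C)$. Then
\[
L_1=\ell_+\oplus\ell_-,\qquad L_2=\ell_+\oplus\overline\ell_- .
\]
The bundles $\pr(\ell_\pm)$ are the $(1,0)$ tangent bundles of two
integrable complex structures $I_\pm$ on $M$ \cite{Gua14}. Complex
differential forms decompose as the direct sum of the bundles
\[
U^{a,b}=\wedge^a\overline\ell_+\cdot\wedge^b\overline\ell_-\cdot K ,
\qquad 0\le a,b\le n .
\]
These are the joint eigenbundles of $\J_1$ and $\J_2$ in the spin
representation.

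\begin{theorem}[\cite{Gua04}]\label{hodge}
On a compact $H$-twisted generalized K\"ahler manifold, the Laplacian of
$d_H$ preserves the sections of each $U^{a,b}$. Consequently the projection
$\Pi$ onto harmonic forms preserves the sections of each $U^{a,b}$.
\end{theorem}

As usual, harmonic forms are $d_H$-closed, $\Pi$ annihilates $d_H$-exact
forms, and $\varphi-\Pi\varphi$ is $d_H$-exact whenever $d_H\varphi=0$.

We will also use $B$-transforms. Given a real two form $b$, conjugation by
the map $X+\zeta\mapsto X+\zeta-\iota_Xb$ turns an $H$-twisted generalized
K\"ahler structure into an $(H+db)$-twisted one. This map is the identity
on $T^*M$, and the new canonical line bundle is $e^b\wedge K$. Note that
\begin{equation}\label{b-transform}
d_{H+db}(e^b\wedge\varphi)=e^b\wedge d_H\varphi .
\end{equation}

\subsection{Hamiltonian actions}

\begin{definition}[\cite{LT06}]\label{hamiltonian}
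Let a torus $T$ with Lie algebra $\ft$ act on $M$, preserving $H$ and an
$H$-twisted generalized K\"ahler structure $(\J_1,\J_2)$. The action is
{\bf Hamiltonian} if there are an invariant map $\mu:M\to\ft^*$, the
{\bf generalized moment map}, and an invariant form
$\alpha\in\Omega^1(M,\ft^*)$, the {\bf moment one form}, such that for all
$\xi\in\ft$
\[
\xi_M+\alpha^\xi-i\,d\mu^\xi\in L_1,\qquad
\iota_{\xi_M}H=d\alpha^\xi,\qquad \alpha^\xi(\xi_M)=0 .
\]
\end{definition}

For $\J_1=\J_\omega$ and $\alpha=0$, this is the usual condition
$\iota_{\xi_M}\omega=d\mu^\xi$.

\begin{lemma}\label{elementary}
For a Hamiltonian action, every $\rho\in\cH(M)$ is $T$-invariant, and $\mu$
is a submersion at every point with finite stabilizer.
\end{lemma}

\begin{proof}
Put $v=\xi_M+\alpha^\xi-i\,d\mu^\xi$. The anticommutator of $d_H$ with the
action of $v$ is
$\mathcal L_{\xi_M}+(d\alpha^\xi-\iota_{\xi_M}H)\wedge=\mathcal L_{\xi_M}$.
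Both $d_H$ and $v$ annihilate $\rho$, so $\mathcal L_{\xi_M}\rho=0$. If
$d\mu^\xi$ vanishes at a point, then $v$ is a real element of $L_1$ there.
Hence $v$, and with it $\xi_M$, vanishes at that point.
\end{proof}

We need the reduction theorem only when the moment one form is zero. In
that case $H$ is a basic form.

\begin{theorem}[{\cite[Prop. A.10]{LT06}, \cite[Section 6]{BCG07}}]\label{reduction}
Let a torus $G$ act in a Hamiltonian fashion on an $H$-twisted generalized
K\"ahler manifold $P$, with generalized moment map $\Phi$ and zero moment
one form. Suppose that $G$ acts freely on $Y=\Phi^{-1}(0)$, and let
$p:Y\to Z=Y/G$ be the quotient map. Let $D\subset\TT P|_Y$ be spanned by
the vectors $\xi_P$ and the covectors $d\Phi^\xi$, so that
$D^\perp/D=p^*\TT Z$.

Then $D'=D^\perp\cap(\J_2D)^\perp$ is preserved by $\J_1$ and $\J_2$, and
it projects isomorphically onto $D^\perp/D$. The restrictions of $\J_1$ and
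$\J_2$ to $D'$ define an $\widetilde H$-twisted generalized K\"ahler
structure on $Z$, where $p^*\widetilde H=H|_Y$.
\end{theorem}

\section{A Hodge-Riemann inequality}\label{HR}

In this section $M$ is a compact $H$-twisted generalized K\"ahler manifold.
No group action is involved. We begin with two pointwise statements.

\begin{lemma}\label{signs}
The pairing $\{\cdot,\cdot\}$ is negative definite on $U^{1,1}$, and
$U^{1,1}$ is orthogonal to $U^{0,0}=K$.
\end{lemma}

\begin{proof}
Let $0\ne\psi\in K$, and let $e,e'\in\overline\ell_+$ and
$f,f'\in\overline\ell_-$. The vectors $\overline{e'}$ and $\overline{f'}$
annihilate $\psi$, and $\overline{e'}$ anticommutes with $f$. By
(\ref{adjoint}),
\[
\{e f\psi,e'f'\psi\}=\{\overline{f'}\,\overline{e'}\,e f\psi,\psi\}
=4\langle e,\overline{e'}\rangle\langle f,\overline{f'}\rangle\{\psi,\psi\}.
\]
So the pairing on $U^{1,1}\cong\overline\ell_+\otimes\overline\ell_-\otimes K$
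is the tensor product of two positive definite forms and a negative
definite one. Finally, $\{ef\psi,\psi\}=\{f\psi,\overline e\psi\}=0$.
\end{proof}

\begin{lemma}\label{types}
Let $c$ be a two form and $\psi\in K$. Then
\[
c\wedge\psi\in U^{0,0}\oplus U^{1,1}\oplus U^{2,0}\oplus U^{0,2}.
\]
The component in $U^{2,0}$ vanishes if $c$ is of type $(1,1)$ for $I_+$,
and the component in $U^{0,2}$ vanishes if $c$ is of type $(1,1)$ for
$I_-$.
\end{lemma}

\begin{proof}
Write a one form as $\zeta=\zeta'+\zeta''$, with $\zeta'\in L_1$ and
$\zeta''\in\overline L_1$. For two one forms $\zeta,\eta$ we have
\[
\zeta\wedge\eta\wedge\psi=\zeta''\cdot\eta''\cdot\psi
+2\langle\zeta',\eta''\rangle\psi .
\]
Identify $\overline L_1$ with $L_1^*$ by means of
$2\langle\cdot,\cdot\rangle$. Then $\overline\ell_\pm$ becomes
$\ell_\pm^*$, and $\zeta''$ becomes the functional
$u\mapsto\zeta(\pr u)$. Therefore $c\wedge\psi\equiv c''\cdot\psi$ modulo
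$K$, where $c''\in\wedge^2\overline L_1$ is the form
$(u,v)\mapsto c(\pr u,\pr v)$ on $L_1$. The component of $c''$ in
$\wedge^2\overline\ell_\pm$ is the restriction of $c$ to $\pr(\ell_\pm)$,
that is, the $(2,0)$ part of $c$ for $I_\pm$.
\end{proof}

The space $\cH(M)$ is finite dimensional. Indeed, $Q$ is positive definite
on it and depends only on cohomology classes, so $\cH(M)$ injects into the
$d_H$-cohomology. All determinants of Hermitian forms on $\cH(M)$ will be
taken in a fixed basis.

\begin{theorem}[\textbf{Hodge-Riemann inequality}]\label{hodge-riemann}
Let $c$ be a closed real two form on $M$. Suppose that $c$ is cohomologous
to a form $c_+$ of type $(1,1)$ for $I_+$, and to a form $c_-$ of type
$(1,1)$ for $I_-$. Define Hermitian forms on $\cH(M)$ by
\[
h_t(\rho,\rho')=Q(e^{itc}\wedge\rho,\,e^{itc}\wedge\rho'),\qquad t\in\R .
\]
Then $\dfrac{d^2}{dt^2}\Big|_{t=0}\log\det h_t\le0$.
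\end{theorem}

\begin{proof}
Let $\rho\in\cH(M)$. The form $ic\wedge\rho$ is $d_H$-closed. Since
$d\beta\wedge\rho=d_H(\beta\wedge\rho)$ for every one form $\beta$, we have
\[
\Pi(ic\wedge\rho)=\Pi(ic_+\wedge\rho)=\Pi(ic_-\wedge\rho).
\]
By Lemma \ref{types} and Theorem \ref{hodge}, the second expression has no
component in $U^{2,0}$, and the third has none in $U^{0,2}$. Hence
\[
\Pi(ic\wedge\rho)=A\rho+B\rho,
\]
where $A\rho$ and $B\rho$ are harmonic sections of $K$ and $U^{1,1}$
respectively. In particular $A$ is an endomorphism of $\cH(M)$.

We may compute $Q$ on harmonic representatives. By Lemma \ref{signs},
\begin{align*}
Q(ic\wedge\rho,\rho')&=h_0(A\rho,\rho'),\\
Q(ic\wedge\rho,ic\wedge\rho')&=h_0(A\rho,A\rho')+Q(B\rho,B\rho').
\end{align*}
The first equality and (\ref{adjoint}) show that $A$ is self-adjoint for
$h_0$. Also by (\ref{adjoint}),
$h_t(\rho,\rho')=Q(e^{2itc}\wedge\rho,\rho')$. Write
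$h_t(\rho,\rho')=h_0(S_t\rho,\rho')$, and let $\rho_1,\rho_2,\dots$ be an
orthonormal basis for $h_0$. At $t=0$ we find
\[
S=1,\qquad \dot S=2A,\qquad
\tr\ddot S=4\tr A^2+4\sum_jQ(B\rho_j,B\rho_j).
\]
Thus the second derivative of $\log\det h_t$ at $t=0$ is
\[
\tr\ddot S-\tr\dot S^2=4\sum_jQ(B\rho_j,B\rho_j),
\]
which is non-positive by Lemma \ref{signs}.
\end{proof}

In the Calabi-Yau case the determinant is simply the volume, because of
the next lemma.

\begin{lemma}\label{one-dimensional}
If $M$ is connected and $\J_1$ is generalized Calabi-Yau, then
$\dim\cH(M)=1$.
\end{lemma}

\begin{proof}
Let $\rho\in\cH(M)$ be nowhere vanishing, and suppose that
$u\rho\in\cH(M)$ for a function $u$. Then $du\wedge\rho=0$, so $du\in L_1$.
As $L_1$ is isotropic, $du$ vanishes on $\pr(\ell_+)$. Thus $\overline u$
is holomorphic on the compact connected complex manifold $(M,I_+)$, and so
it is constant.
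\end{proof}

\begin{corollary}\label{chern}
Let $(M,\omega)$ be a compact connected symplectic manifold of dimension
$2n\ge4$, with first Chern class $c_1$. If $\J_\omega$ is the first member
of a generalized K\"ahler structure, then
\[
(n-1)\int_Mc_1^2\,\omega^{n-2}\int_M\omega^n\ \le\
n\Bigl(\int_Mc_1\,\omega^{n-1}\Bigr)^2 .
\]
\end{corollary}

\begin{proof}
The elements of $L_1$ have the form $v=X-i\iota_X\omega$, and
$\langle v,\overline v\rangle=-i\omega(X,\overline X)$. So $\omega$ tames
both $I_+$ and $-I_-$, and each of these has first Chern class $c_1$. The
Chern-Ricci forms of Hermitian metrics then represent $c_1$ by a form of
type $(1,1)$ for $I_+$ and by a form of type $(1,1)$ for $I_-$. By Lemma
\ref{one-dimensional}, $\det h_t$ is a positive multiple of
$\int_M(\omega+tc_1)^n$. Now apply Theorem \ref{hodge-riemann}.
\end{proof}

\section{Bundles over products of projective spaces}\label{coupling}

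From now on a torus $T$ acts in a Hamiltonian fashion on a compact
$H$-twisted generalized K\"ahler manifold $M$, with generalized moment map
$\mu$ and moment one form $\alpha$. Fix integers $m,N\ge1$ and elements
$\xi_1,\dots,\xi_m\in\ft$ with $\exp(2\pi\xi_j)=1$. They need not be
linearly independent. Write $\mu_j=\mu^{\xi_j}$ and
$\alpha_j=\alpha^{\xi_j}$. Consider the convex open set
\[
\Lambda=\{r\in\R^m\mid r_j+\mu_j>0\text{ on }M\text{ for all }j\}.
\]
For $r\in\R^m$ define a Hermitian form on $\cH(M)$ by
\begin{equation}\label{moments}
V(r)(\rho,\rho')=\int_M\ \prod_{j=1}^m(r_j+\mu_j)^N\,\{\rho,\rho'\}.
\end{equation}
It is positive definite when $r\in\Lambda$.

\begin{proposition}\label{bundle}
For each $r\in\Lambda$ there are a compact twisted generalized K\"ahler
manifold $Z$, closed real two forms $\gamma_1,\dots,\gamma_m$ on $Z$, and a
linear isomorphism $\cH(M)\to\cH(Z)$, $\rho\mapsto\widehat\rho$, with the
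following properties.
\begin{itemize}
\item[a)] Each $\gamma_j$ is of type $(1,1)$ for both complex structures
$I_\pm$ of $Z$.
\item[b)] For $t\in\R^m$ and $c=\sum t_j\gamma_j$,
\[
Q(e^{ic}\wedge\widehat\rho,\,e^{ic}\wedge\widehat\rho\,')
=\frac{(2\pi)^{mN}}{(N!)^m}\,V(r+t)(\rho,\rho').
\]
\end{itemize}
\end{proposition}

\begin{proof}
We divide the proof into four steps.

\smallskip
\emph{Step 1: the manifold $Z$.} Let $W=(\C^{N+1}\setminus\{0\})^m$, with
points $w=(w_1,\dots,w_m)$ and its standard K\"ahler form $\omega_0$. Let
$\theta_j$ be the standard connection form on the unit sphere of the $j$th
factor, extended so as to be invariant under positive dilations. Then
\[
\omega_0=\sum_jd\bigl(\tfrac12|w_j|^2\theta_j\bigr),
\]
and $d\theta_j$ is the pull-back of a $(1,1)$ form on the $j$th factor of
$(\CP^N)^m$.

The K\"ahler structure of $W$ is a generalized K\"ahler structure with
canonical line spanned by $e^{i\omega_0}$. Its second eigenbundle $L_2$
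contains all one forms of one of the two types $(1,0)$ and $(0,1)$. Give
$P=M\times W$ the product structure, which is $H$-twisted.

Let $G=(\R/2\pi\Z)^m$ act on $P$. The $j$th circle acts on $M$ with
generator $\xi_j$ and rotates $w_j$. Call its generating vector field
$X_j$. The action is free, and $\theta_l(X_j)=\delta_{jl}$. It is
Hamiltonian, with moment one form $(\alpha_j)$ and generalized moment map
\[
\Phi_j=r_j+\mu_j-\tfrac12|w_j|^2 .
\]
By Definition \ref{hamiltonian}, $\alpha_l(X_j)$ is antisymmetric in $j$
and $l$. Hence the invariant two form
\[
b=\sum_j\theta_j\wedge\alpha_j
+\tfrac12\sum_{j,l}\alpha_l(X_j)\,\theta_j\wedge\theta_l
\]
satisfies $\iota_{X_j}b=\alpha_j$. We replace the structure on $P$ by its
$B$-transform by $b$. The twisting form becomes $H+db$, which is basic,
since $\iota_{X_j}(H+db)=d\alpha_j-d\alpha_j=0$. The canonical line becomes
$e^{b+i\omega_0}\wedge K$, where $K$ is that of $M$, and
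\begin{equation}\label{annihilate}
X_j-i\,d\Phi_j\in L_1 .
\end{equation}
So the moment one form is now zero.

Let $S=(S^{2N+1})^m$. Since $r\in\Lambda$, the map
\[
(x,s)\longmapsto\Bigl(x,\ \bigl(\sqrt{2(r_j+\mu_j(x))}\;s_j\bigr)_j\Bigr)
\]
is an equivariant diffeomorphism from $M\times S$ onto $Y=\Phi^{-1}(0)$. We
use it to identify the two. By Theorem \ref{reduction}, $Z=Y/G$ is a
compact $\widetilde H$-twisted generalized K\"ahler manifold of dimension
$2n+2mN$. It is a bundle with fibre $M$, with projection
$q:Z\to(\CP^N)^m$. Define $\gamma_j$ by $p^*\gamma_j=d\theta_j$.

\smallskip
\emph{Step 2: the type of $\gamma_j$.} Let $\zeta$ be a covector on
$(\CP^N)^m$ of the type contained in the bundle $L_2$ of $W$, and pull it
back to $P$. A $B$-transform fixes covectors, so $\zeta$ lies in the bundle
$L_2$ of $P$. It vanishes on the $X_j$, so it is orthogonal to $D$. For
$u\in D$ we also have
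\[
\langle\zeta,\J_2u\rangle=-\langle\J_2\zeta,u\rangle
=-i\langle\zeta,u\rangle=0 .
\]
Therefore $\zeta\in D'\otimes\C$, and by Theorem \ref{reduction} the
covector $q^*\zeta$ lies in the bundle $L_2$ of $Z$.

That bundle is isotropic and equals $\ell_+\oplus\overline\ell_-$. So
$q^*\zeta$ is of type $(0,1)$ for $I_+$ and of type $(1,0)$ for $I_-$. At
each point $\gamma_j$ is a linear combination of products
$q^*\zeta\wedge\overline{q^*\zeta'}$ of such covectors. This proves a).

\smallskip
\emph{Step 3: the canonical line of $Z$.} Let $y=(x,s)\in Y$ and
$\psi\in K_x$, and put $\chi=e^{b+i\omega_0}\wedge\psi$. By
(\ref{annihilate}), $\iota_{X_j}\chi=i\,d\Phi_j\wedge\chi$. So the
restriction of $\chi$ to $T_yY$ is horizontal, and it equals
$p^*\widehat\psi$ for a unique form $\widehat\psi$ at $p(y)$.

Let $v+\zeta\in L_1$ be orthogonal to $D$. Then $v$ is tangent to $Y$, and
$\zeta$ vanishes on the $X_j$. Restricting the equation
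$(v+\zeta)\cdot\chi=0$ to $T_yY$ shows that the image of $v+\zeta$ in
$\TT_\C Z$ annihilates $\widehat\psi$. These images fill the bundle $L_1$
of $Z$. Hence $\widehat\psi$ lies in the canonical line $K_Z$.

Now let $\psi,\psi'\in K_x$ and $c=\sum t_j\gamma_j$. Since $\sigma$
changes the sign of two forms and $b$ is real, we have on $T_yY$
\[
p^*\Bigl(\sigma(e^{ic}\wedge\widehat\psi)\wedge
\overline{e^{ic}\wedge\widehat\psi'}\Bigr)
=\sigma(\psi)\wedge\overline{\psi'}\wedge e^{-2i(\omega_0+p^*c)},
\]
where
\[
\omega_0|_Y+p^*c=\sum_jd\mu_j\wedge\theta_j
+\sum_j(r_j+t_j+\mu_j)\,d\theta_j .
\]
Multiply by $\Theta=\theta_1\wedge\dots\wedge\theta_m$. This removes the
terms $d\mu_j\wedge\theta_j$. Taking the part of top degree on
$M\times S$, we obtain
\begin{equation}\label{volume}
\Theta\wedge p^*\{e^{ic}\wedge\widehat\psi,\,e^{ic}\wedge\widehat\psi'\}
=\Theta\wedge\{\psi,\psi'\}\wedge
\prod_j\frac{(r_j+t_j+\mu_j)^N}{N!}\,(d\theta_j)^N .
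\end{equation}

Take $t=0$ and $\psi'=\psi\ne0$. Then the right side of (\ref{volume}) is
non-zero, so $\widehat\psi\ne0$. Thus $\psi\mapsto\widehat\psi$ is an
isomorphism from the pull-back of $K$ to $Y$ onto $p^*K_Z$. The same case
of (\ref{volume}) shows that $\Theta$ and the orientation of $Z$ together
give the product orientation of $M\times S$, where $S$ is oriented by
$\Theta\wedge\prod(d\theta_j)^N$.

\smallskip
\emph{Step 4: closed sections.} Let $\rho\in\cH(M)$. By Lemma
\ref{elementary}, the restriction of $e^{b+i\omega_0}\wedge\rho$ to $Y$ is
invariant. By Step 3 it descends to a section $\widehat\rho$ of $K_Z$,
which is $d_{\widetilde H}$-closed by (\ref{b-transform}). The map
$\rho\mapsto\widehat\rho$ is injective.

Conversely, let $\varphi\in\cH(Z)$. By Step 3,
$p^*\varphi=e^{b+i\omega_0}\wedge\psi$ on $Y$, where $\psi=\psi(x,s)$ is a
family of sections of $K$ parametrized by $s\in S$. By
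(\ref{b-transform}), $d_H\psi=0$ on $M\times S$. The component of this
equation of degree one along $S$ says that $\psi$ is independent of $s$.
The component of degree zero then says that $\psi\in\cH(M)$. So
$\varphi=\widehat\psi$, and the map is an isomorphism.

Finally, integrate (\ref{volume}) over $Y$. The integral of $\Theta$ over
an orbit is $(2\pi)^m$, and the integral of
$\Theta\wedge\prod(d\theta_j)^N$ over $S$ is $(2\pi)^{m(N+1)}$. This gives
b).
\end{proof}

\begin{corollary}\label{polynomial}
The function $\log\det V$ is concave on $\Lambda$.
\end{corollary}

\begin{proof}
Fix $r\in\Lambda$ and $t\in\R^m$. Apply Theorem \ref{hodge-riemann} to the
manifold $Z$ of Proposition \ref{bundle} and the form
$c=\sum t_j\gamma_j$. It shows that the second derivative of $\log\det V$
at $r$ in the direction $t$ is non-positive.
\end{proof}

\section{The log-concavity theorem}\label{logconcave}

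A function $f\ge0$ on a convex set is {\bf log-concave} if
\[
f(\lambda a+(1-\lambda)a')\ge f(a)^\lambda f(a')^{1-\lambda}
\]
for all $a,a'$ and $0<\lambda<1$. We will use the following simple fact.

\begin{lemma}\label{limit}
Let $g_1,g_2,\dots$ be log-concave functions on a convex open subset of
$\R^k$, converging almost everywhere to a finite function $g$. Then $g$
agrees almost everywhere with a log-concave function.
\end{lemma}

\begin{proof}
Put $\widetilde g=\liminf g_N$, with values in $[0,\infty]$. It satisfies
the defining inequality whenever $\widetilde g(a)$ and $\widetilde g(a')$
are both positive. In particular $E=\{\widetilde g>0\}$ is convex. If $E$
has measure zero, then $g=0$ almost everywhere. Otherwise $\widetilde g$ is
finite, because an infinite value at $a$ would make it infinite on
$\frac12(a+E)$, which has positive measure. So $\widetilde g$ is
log-concave.
\end{proof}

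Assume now that $M$ is connected and that $T$ acts effectively. The points
with infinite stabilizer then lie in finitely many submanifolds of positive
codimension. By Lemma \ref{elementary}, $\mu$ is a submersion almost
everywhere, and so it pushes every smooth top form forward to an absolutely
continuous measure. Thus there is an integrable function $h$ on $\ft^*$,
with values in the Hermitian forms on $\cH(M)$, such that
\[
\mu_*\{\rho,\rho'\}=h(a)(\rho,\rho')\,da,\qquad \rho,\rho'\in\cH(M).
\]

\begin{theorem}\label{main-det}
Let a torus $T$ act effectively and in a Hamiltonian fashion on a compact
connected twisted generalized K\"ahler manifold $M$ with $\cH(M)\ne0$. Then
$\det h$ agrees almost everywhere with a log-concave function on $\ft^*$.
\end{theorem}

\begin{proof}
Choose a basis $e_1,\dots,e_k$ of the lattice
$\{\xi\mid\exp(2\pi\xi)=1\}$, and use it to identify $\ft^*$ with $\R^k$.
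Choose $R_0$ with $|\mu^{e_j}|<R_0$ on $M$ for all $j$. Put $R=2R_0$ and
$U=(-R_0,R_0)^k$, so that $h$ vanishes outside $U$. Let
\[
\kappa_N(x)=C_N\prod_{j=1}^k(R^2-x_j^2)^N
\quad\text{for }x\in[-R,R]^k ,
\]
extended by zero, where $C_N$ makes the integral equal to one. These
kernels form an approximate identity. Hence $h_N=\kappa_N*h$ converges to
$h$ in $L^1$, and a subsequence converges almost everywhere.

For $a\in U$ we have $|a_j-\mu^{e_j}|<R$ on $M$, and therefore
\[
h_N(a)(\rho,\rho')=C_N\int_M\ \prod_{j=1}^k
\bigl(R-a_j+\mu^{e_j}\bigr)^N\bigl(R+a_j-\mu^{e_j}\bigr)^N\,\{\rho,\rho'\}.
\]
This is $C_N$ times the form (\ref{moments}), for the $m=2k$ vectors
$e_1,-e_1,\dots,e_k,-e_k$, evaluated at the point
\[
r(a)=(R-a_1,\,R+a_1,\,\dots,\,R-a_k,\,R+a_k).
\]
The map $a\mapsto r(a)$ is affine and sends $U$ into $\Lambda$. By
Corollary \ref{polynomial}, $\det h_N$ is log-concave on $U$. By Lemma
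\ref{limit}, $\det h$ agrees almost everywhere on $U$ with a log-concave
function. The extension of that function by zero is log-concave on
$\ft^*$, since $U$ is convex.
\end{proof}

\begin{theorem}[\textbf{Log-concavity}]\label{main}
Let a torus $T$ act effectively and in a Hamiltonian fashion on a compact
connected $H$-twisted generalized K\"ahler manifold $(M,\J_1,\J_2)$, with
generalized moment map $\mu$. Suppose that $\J_1$ is generalized Calabi-Yau,
with nowhere vanishing $d_H$-closed pure spinor $\rho$. Then the
Duistermaat-Heckman measure $\mu_*\{\rho,\rho\}$ has a log-concave density
on $\ft^*$.
\end{theorem}

\begin{proof}
By Lemma \ref{one-dimensional}, $\rho$ is a basis of $\cH(M)$. So $\det h$
is the density of $\mu_*\{\rho,\rho\}$, and Theorem \ref{main-det} applies.
\end{proof}

\begin{corollary}\label{obstruction}
Let a torus act effectively and in a Hamiltonian fashion on a compact
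connected symplectic manifold $(M,\omega)$. If $\J_\omega$ is the first
member of an invariant generalized K\"ahler structure, then the
Duistermaat-Heckman measure of $(M,\omega)$ has a log-concave density.
\end{corollary}

\begin{remark}
The support of the measure in Theorem \ref{main} is $\mu(M)$. So the
theorem also shows that $\mu(M)$ is convex, in agreement with Nitta's
convexity theorem \cite{Ni09}. Its proof uses neither Morse theory nor any
information about the critical values of $\mu$.
\end{remark}

\section{Examples}\label{examples}

K\"ahler manifolds are generalized K\"ahler of symplectic type, so
Corollary \ref{obstruction} contains Graham's theorem. Generalized K\"ahler
structures of symplectic type which are not K\"ahler, and which carry
Hamiltonian torus actions, are constructed in \cite{LT06}. Examples of
positive type are obtained by taking a product with a Calabi-Yau manifold
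whose two generalized complex structures have been interchanged.

An invariant generalized K\"ahler structure of symplectic type gives an
invariant complex structure tamed by $\omega$. It also implies the hard
Lefschetz property \cite{Gua04}. The following variant of the examples in
\cite{Kar96,Lin08b} shows that these two consequences together are not
enough for log-concavity.

\begin{example}\label{tamed-example}
On the complex torus $A=\C^2/\Z[i]^2$ consider the forms
\[
\eta=2\pi(dx_1\wedge dy_1+dx_2\wedge dy_2),\qquad
\Omega=2\pi\,dz_1\wedge dz_2 .
\]
They satisfy $\eta\wedge\Omega=0$ and $(\re\Omega)^2=\eta^2$. Let $E\to A$
be a principal circle bundle with a connection $\theta$ such that
$d\theta=\eta$. Collapse the circle orbits at both ends of $E\times[1,2]$.
This gives a holomorphic $\CP^1$-bundle $M\to A$ with a holomorphic circle
action. The form $d(t\theta)$, where $t$ is the coordinate on $[1,2]$,
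descends to an invariant K\"ahler form $\omega_0$ on $M$.

For $s\in\R$ put $\omega_s=\omega_0+s\re\Omega$. Its $(1,1)$ part is
$\omega_0$, so it is a symplectic form taming the complex structure. The
determinants of its Lefschetz maps are polynomials in $s$ which do not
vanish at $s=0$. Hence $\omega_s$ has the hard Lefschetz property for all
but finitely many $s$. The circle action is Hamiltonian with moment map
$-t$, and
\[
\omega_s^3=3(t^2+s^2)\,dt\wedge\theta\wedge\eta^2 .
\]
So the Duistermaat-Heckman function is proportional to $t^2+s^2$ on
$[1,2]$. The second derivative of its logarithm is
$2(s^2-t^2)/(t^2+s^2)^2$, which is positive near $t=1$ when $s>1$. By
Corollary \ref{obstruction}, for $s>1$ the structure $\J_{\omega_s}$ is not
the first member of any invariant generalized K\"ahler structure.
\end{example}

Corollary \ref{chern} gives an obstruction which does not involve a group
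action.

\begin{example}
Let $X$ be a smooth quintic surface in $\CP^3$, with a K\"ahler form
$\omega_0$ and a non-zero holomorphic two form $\Omega$. Put
$\omega_s=\omega_0+s\re\Omega$. As $s\to\infty$ the integral
$\int_X\omega_s^2$ tends to infinity, while $\int_Xc_1\omega_s$ and
$\int_Xc_1^2=5$ stay fixed. So for large $s$ the logarithm of
$\int_X(\omega_s+tc_1)^2$ has positive second derivative at $t=0$.

Fix such an $s$, and give $X\times\CP^{n-2}$ the form
$\omega=\omega_s+\lambda\omega_{FS}$. The projective space contributes a
term of order $\lambda^{-2}$ to that second derivative. So the inequality
of Corollary \ref{chern} fails for large $\lambda$. In every dimension
$2n\ge4$ we thus obtain a simply connected symplectic manifold which has
the hard Lefschetz property and a tamed complex structure, but for which
$\J_\omega$ is not the first member of any generalized K\"ahler structure.
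\end{example}

\end{document}
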